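\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{parag}[thm]{}

\title{Deformations of extensions of $K3$ surfaces\\ through their equations}
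\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_0\subset\bP^g$, $g\ge 11$, be a $K3$ surface with canonical
singularities and property $N_2$. Dedieu and Sernesi proved that every
threefold extension of $S_0$ deforms along every smoothing of $S_0$ on
which $h^0(N(-1))$ is constant and whose smooth fibres have Clifford
index at least $3$. We give a simpler proof, by writing down quadratic
equations for the deformation. It uses neither the deformation theory
of cones nor any earlier existence or uniqueness theorem for
extensions. Beyond textbook material, it needs only Voisin's 1988
results on curves of Clifford index at least $3$.
\end{abstract}

\section{Introduction}

Eight of the fourteen Gorenstein weighted projective $3$-spaces were
shown by Dedieu and Sernesi \cite{DS} to deform to threefolds having a
general non-primitively polarized $K3$ surface as a hyperplane
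section. They deduce this from their main theorem
\cite[Thm.~5.2]{DS}, which gives conditions for an extension $V_0$ of
a possibly singular $K3$ surface $S_0$ to follow $S_0$ along a given
smoothing $(S_t)$. We give a new proof of that theorem, with the same
hypotheses and conclusion. It is Theorem~\ref{T:main} below.

The original proof rests on a long chain of results. Wahl \cite{Wahl}
showed, by deforming the cone, that first order extensions of a
canonical curve $C$ can be integrated when $H^1(\cI_C^2(k))=0$ for all
$k\ge3$. Arbarello, Bruno and Sernesi \cite{ABS} derived these
vanishings from a theorem of Voisin \cite{Voisin}. Ciliberto, Dedieu
and Sernesi \cite{CDS} then built the universal extension of $C$, and
found inside it the extensions of a smooth $K3$ surface containing
$C$. Finally, \cite{DS} identifies the degree $-1$ deformations of the
cone over a singular $K3$ surface with an $\Ext$ group, and moves the
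class of $V_0$ by Lange's base change theorem \cite{Lange}. The
resulting classes are integrated fibre by fibre with \cite{CDS}, and
the limit is recognized as $V_0$ by Wahl's uniqueness theorem. The
first link of this chain has recently been shortened by Arbarello,
Bruno and Lelli-Chiesa \cite{ABL}, who keep the vanishings as a
hypothesis.

We go directly from Voisin's theorem to the conclusion. Let $f$ be the
row of quadrics defining $S_t$, and $r$ the matrix of their linear
syzygies. An extension of $S_t$ amounts to an identity
\[
(f+zh+z^2c)(r+zu)=0,
\]
where $z$ is a new variable, $h$ is linear, and $u$, $c$ are constant.
The coefficient of $z$ is a linear system in $(h,u)$, and the
coefficient of $z^2$ is then an injective linear system in $c$. Both
have constant rank in $t$. So once the identity can be solved on the
smooth fibres, we get equations for the whole family, and no limit has
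to be identified. On a smooth fibre, the implicit function theorem
solves the second system at each point of the surface separately. A
single property of a curve section, Proposition~\ref{P:curve}, turns
these pointwise solutions into a constant one, and also kills the
coefficient of $z^3$.

Several ingredients are borrowed, although we prove them in full.
Lifting quadrics and syzygies in this way is standard; see
\cite[proof of Thm.~7.1]{Wahl}, \cite{Stevens} and \cite[\S4]{CDS}.
Proposition~\ref{P:curve} is a dual form of the case $k=3$ of the
vanishing theorem of \cite{ABS}. The surface and the scroll in its
proof, and the filtration of the conormal bundle they induce, come from
that paper. Here they are all read off one Hilbert--Burch resolution,
which replaces the study in \cite{ABS} of the blown-up plane, of its
adjoint map and of quadrics of rank four. The cases $k\ge4$ are not
needed. Proposition~\ref{P:integrable} is the integrability theorem of
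\cite{CDS} for $K3$ surfaces, which we obtain without constructing any
extension of a curve.

In \S\ref{S:equations} we translate extensions into equations.
Section~\ref{S:curve} treats the quadrics through a canonical curve,
and in \S\ref{S:smooth} we solve the equations on a smooth $K3$
surface. The theorem is proved in \S\ref{S:family}.

\section{Equations of extensions}\label{S:equations}

We begin with notation and some elementary algebra.

\begin{parag}\label{p:conv}
We work over $\C$. Varieties are integral and intersections are
scheme-theoretic. A \emph{$K3$ surface $S\subset\bP^g$}, $g\ge4$, may
have canonical singularities, and is embedded by a complete linear
system. Thus $H^1(\cO_S(k))=0$ for all $k$, and
$h^0(\cO_S(k))=2+k^2(g-1)$ for $k\ge1$. It is not a cone, since its
tangent spaces have dimension at most $3$. We put
\[
\alpha(S)=h^0(N_{S/\bP^g}(-1))-g-1 .
\]
If $S$ is smooth, $\Cliff(S)$ is the Clifford index of its smooth
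hyperplane sections. We view $\bP^g$ as the hyperplane $z=0$ of
$\bP^{g+1}$. An \emph{extension} of $S$ is a $3$-dimensional variety
$X\subset\bP^{g+1}$ which is not a cone and satisfies $X\cap\bP^g=S$.
\end{parag}

\begin{parag}
Let $Y\subset\bP^n$ be a non-degenerate variety of codimension at least
$2$, with ideal $I\subset R=\C[x_0,\dots,x_n]$. \emph{Property $N_2$}
means that $Y$ is projectively normal and that there is an exact
sequence
\begin{equation}\label{E:pres}
R(-3)^a\xrightarrow{\ r\ }R(-2)^b\xrightarrow{\ f\ }I\longrightarrow0,
\end{equation}
where the row $f=(f_1,\dots,f_b)$ is a basis of $I_2$, and $r$ is a
$b\times a$ matrix of linear forms.
\end{parag}

\begin{lemma}\label{L:inj}
If $v$ is a row of constants or of linear forms and $vr=0$, then $v=0$.
\end{lemma}

\begin{proof}
The row $v$ kills every relation among the $f_i$, so $v_if_j=v_jf_i$.
The $f_i$ are irreducible and pairwise non-proportional, and $b\ge2$.
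Hence $f_i$ divides $v_i$, which forces $v_i=0$.
\end{proof}

\begin{parag}
Let $S\subset\bP^g$ be a $K3$ surface with property $N_2$. Sheafifying
\eqref{E:pres} and applying $\Hom(-,\cO_S(-1))$ gives
\begin{equation}\label{E:ES}
E_S:=H^0(N_{S/\bP^g}(-1))
=\{\text{rows } h\in R_1^b : hr\equiv0 \bmod I\}.
\end{equation}
For $h\in E_S$ there is a unique constant $b\times a$ matrix $u$ with
$hr+fu=0$. For every constant row $c\in\C^b$ we then have
\begin{equation}\label{E:product}
(f+zh+z^2c)(r+zu)=z^2(cr+hu)+z^3cu .
\end{equation}
We call $h$ \emph{integrable} if there is a $c$ such that
\begin{equation}\label{E:int}
cr+hu=0\qquad\text{and}\qquad cu=0 .
\end{equation}
This $c$ is unique by Lemma~\ref{L:inj}. We let $X_h\subset\bP^{g+1}$
be the scheme defined by the row of quadrics $F=f+zh+z^2c$.
\end{parag}

\begin{prop}\label{P:dict}
Let $S\subset\bP^g$ be a $K3$ surface with property $N_2$.
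\begin{compactenum}[\normalfont(i)]
\item The map $h\mapsto X_h$ is a bijection from the integrable
elements of $E_S$ to the $3$-dimensional varieties
$X\subset\bP^{g+1}$ with $X\cap\bP^g=S$. The Hilbert function of $X_h$
depends only on $g$.
\item The derivatives $\partial_\xi f$, $\xi\in\C^{g+1}$, form a
$(g+1)$-dimensional subspace $E_S^0\subset E_S$, and $X_h$ is a cone if
and only if $h\in E_S^0$.
\end{compactenum}
\end{prop}

\begin{proof}
(i) Let $h$ be integrable. Suppose that $zG=F\lambda$, with $G\in R[z]$
and $\lambda$ a column of polynomials. Modulo $z$, the column $\lambda$
is a relation among the $f_i$, so we can write
$\lambda=(r+zu)\mu+z\lambda'$. Then $G=F\lambda'$. Thus $z$ is a
non-zero-divisor of the graded ring $R[z]/(F)$, and the quotient by $z$
is the domain $R/I$. It follows that $R[z]/(F)$ is a domain, with
Hilbert function $k\mapsto\sum_{j\le k}h^0(\cO_S(j))$. Moreover $X_h$
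determines $h$, because $F_i$ is the only quadric in its ideal which
restricts to $f_i$.

Conversely, given $X$, put $D=\bigoplus_{k\ge0}H^0(\cO_X(k))$.
Restriction to $S$ embeds $D/zD$ in
$\bigoplus_k H^0(\cO_S(k))=R/I$, and this embedding is onto because $R$
maps to $D$. Hence $D=R[z]/J$, where $J$ is the ideal of $X$, and
$J/zJ=I$. So $J$ is generated by a row $F=f+zh+z^2c$. The entries of
$Fr$ lie in $J\cap(z)=zJ$, so $Fr=-zFu$ for a constant matrix $u$. This
says that $h\in E_S$, that $h$ is integrable, and that $X=X_h$.

(ii) The identity $f(x+z\xi)\,r(x+z\xi)=0$ shows that
$h=\partial_\xi f$ is an integrable element of $E_S$, and that $X_h$ is
the cone over $S$ with vertex $(-\xi:1)$. No other $X_h$ is a cone,
since a vertex lying in $\bP^g$ would be a vertex of $S$. Similarly, a
non-zero $\xi$ with $\partial_\xi f=0$ would be a vertex of $S$.
\end{proof}

\section{Quadrics through a canonical curve}\label{S:curve}

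Throughout this section $C\subset\bP^{g-1}$ is a smooth canonical curve
of genus $g\ge11$ with $\Cliff(C)\ge3$. We quote the following result.

\begin{thm}[Voisin \cite{Voisin}]\label{T:voisin}
Under these assumptions:
\begin{compactenum}[\normalfont(i)]
\item $C$ has property $N_2$.
\item Let $A$ be a general member of a component of $W^1_{g-2}(C)$, and
put $B=\omega_C\otimes A^{-1}$. Then $|A|$ is a base point free pencil,
and $|B|$ is a base point free net. The net maps $C$ birationally onto
a plane curve $\Gamma$ of degree $g$ all of whose singular points have
multiplicity two.
\end{compactenum}
\end{thm}

Part (i) was also proved by Schreyer \cite{Schreyer}. Part (ii) is
\cite[Prop.~II.0]{Voisin}, in the form recorded in \cite[\S2]{ABS}.

Fix such an $A$, with bases $s_0,s_1$ of $H^0(A)$ and $y_0,y_1,y_2$ of
$H^0(B)$. As noted in \cite{ABS}, the six products
$s_iy_j\in H^0(\omega_C)$ are linearly independent. Indeed, by the base
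point free pencil trick, a relation would make the degree $2$ bundle
$\omega_C\otimes A^{-2}$ effective. This confines $A$ to a family of
dimension $2$, whereas the components of $W^1_{g-2}(C)$ have dimension
at least $g-6$.

\begin{prop}\label{P:curve}
Let $W$ be the kernel of the surjection
$I_2\otimes\cO_C\to N_C^\vee(2)$. Then every homomorphism $W\to\cO_C$
is the restriction of a linear form on $I_2$.
\end{prop}

\begin{proof}
We shall filter $W$ by three pieces for which the statement is easy.

\smallskip\noindent
\emph{Step 1: the adjoint ideal.}
Let $\nu:C\to\bP^2$ be the map given by $|B|$, let
$\fa\subset\cO_{\bP^2}$ be the adjoint (conductor) ideal of $\Gamma$,
and put $\cJ=\fa(g-3)$. The adjunction sequence
\[
0\to\cO_{\bP^2}(-3)\to\cJ\to\nu_*\omega_C\to0
\]
shows that $H^0(\cJ(k))\to H^0(\omega_C\otimes B^k)$ is onto for all
$k$, and bijective for $k\le2$. Since $\fa$ has finite colength,
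$H^2(\cJ(k))=0$ for $k\ge-2$. So $H^1(\cJ(-1))$ is the kernel of a
surjection $H^1(A)\to H^2(\cO_{\bP^2}(-4))$ between spaces of dimension
$3$, and it vanishes. Thus $\cJ$ is $0$-regular, and the module
$\bigoplus_kH^0(\cJ(k))$ is generated in degrees $\le0$. In particular,
\begin{equation}\label{E:mult}
H^0(\cO_{\bP^2}(k))\otimes H^0(\omega_C)\to H^0(\omega_C\otimes B^k)
\quad\text{is onto for } k\ge0 .
\end{equation}
The module vanishes in degrees $\le-2$, and is $H^0(A)$ and
$H^0(\omega_C)$ in degrees $-1$ and $0$. As the $s_iy_j$ are
independent, its Hilbert--Burch resolution has the form
\begin{equation}\label{E:HB}
0\to\cF_1\to\cF_0\to\cJ\to0,\qquad
\cF_0=\cO(1)^{\oplus2}\oplus\cO^{\oplus(g-6)},
\end{equation}
where $\cF_1$ is a sum of $g-5$ line bundles of negative degree. Since
$\deg\cF_1=2-(g-3)$, we get $\cF_1=\cO(-1)^{\oplus(g-5)}$.

We have $H^0(\cF_0)=H^0(\omega_C)$, and both maps
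\begin{equation}\label{E:lift}
\Sym^2H^0(\omega_C)\to H^0(\Sym^2\cF_0)\to H^0(\Sym^2\cJ)
\end{equation}
are onto. This is clear for the first. For the second, use the complex
\[
\textstyle\bigwedge^2\cF_1\to\cF_1\otimes\cF_0\to\Sym^2\cF_0
\to\Sym^2\cJ\to0 .
\]
It is exact, except possibly for finitely supported homology at
$\cF_1\otimes\cF_0$. We have $H^1(\cF_1\otimes\cF_0)=0$, and
$H^2(\bigwedge^2\cF_1)=0$ because $\bigwedge^2\cF_1$ is a sum of copies
of $\cO(-2)$. So the kernel of $\Sym^2\cF_0\to\Sym^2\cJ$ has no $H^1$.

\smallskip\noindent
\emph{Step 2: local equations of $C$.}
On $\bP(\cF_0)=\Proj\Sym\cF_0$, let $H$ be the tautological class and
$\ell$ the pull-back of a line. The system $|H|$ maps $\bP(\cF_0)$ to
$\bP^{g-1}$, and $s_0,s_1$ are sections of $H-\ell$. The open set
$\{(s_0,s_1)\ne0\}$ is mapped isomorphically onto the locus
$T\subset\bP^{g-1}$ where the $2\times3$ matrix of linear forms
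$(s_iy_j)$ has rank exactly one. This locus is smooth and locally
closed of codimension $2$, and we identify it with the open set.

By \eqref{E:HB}, the subscheme $P=\bP(\cJ)$ of $\bP(\cF_0)$ is cut out
by $g-5$ sections $\rho_1,\dots,\rho_{g-5}$ of $H+\ell$. The quotient
$\nu^*\cJ\to\omega_C$ lifts the canonical embedding to an embedding
$C\subset P$, with $H|_C=\omega_C$ and $\ell|_C=B$. As $|A|$ has no
base points, $C\subset P\cap T$.

We claim that $C$ is the zero scheme in $P$ of a section $\gamma$ of
$2H-(g-6)\ell$. At a double point of $\Gamma$ there are analytic
coordinates $(v,w)$ in which
\[
\Gamma=\{v^2=\varepsilon w^{2m}\},\qquad \fa=(v,w^m),\qquad
\text{with } m\ge1,\ \varepsilon\in\{1,w\}.
\]
Hence $\Sym^2\fa=\fa^2$, and the equation of $\Gamma$ is a section
$\gamma$ of $\fa^2(g)=(\Sym^2\cJ)(6-g)$. Over a neighbourhood of the
double point, $P$ is the surface $v\eta_1=w^m\eta_0$ in
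$\C^2\times\bP^1$, and $\gamma=\eta_0^2-\varepsilon\eta_1^2$ up to a
unit. The zero scheme of $\gamma$ lies in the chart $\eta_1=1$, which
has coordinates $(w,\eta_0)$. There it is the smooth curve
$\eta_0^2=\varepsilon$, the normalization of $\Gamma$. Away from the
double points $P\to\bP^2$ is an isomorphism, so the claim is proved.

\smallskip\noindent
\emph{Step 3: the filtration.}
Near a point of $C$, the inclusions
$\bP^{g-1}\supset T\supset P\cap T\supset C$ are defined by $2$, $g-5$
and $1$ equations respectively. Since $C$ is smooth of codimension
$g-2$, these equations give a local frame of $N_C^\vee$. So
$N_C^\vee(2)$ has an increasing filtration by subbundles, with
successive quotients
\[
G_1=N_T^\vee(2)|_C,\qquad G_2=A^{\oplus(g-5)},\qquad G_3=B^{g-6}.
\]
Using \eqref{E:lift}, choose three lists of quadrics containing $C$:
\begin{compactenum}[(1)]
\item the three $2\times2$ minors of $(s_iy_j)$;
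\item quadrics restricting on $\bP(\cF_0)$ to the $2(g-5)$ products
$s_i\rho_k$;
\item quadrics restricting on $P$ to the $\binom{g-4}{2}$ products of
$\gamma$ with the monomials of degree $g-6$ in $y_0,y_1,y_2$.
\end{compactenum}
The $i$-th list gives sections of the $i$-th step of the filtration,
hence of $G_i$. The resulting maps to $G_i$ are those in the exact
sequences
\begin{gather*}
0\to B^{-1}\xrightarrow{(y_0,y_1,y_2)}\cO_C^{\oplus3}\to G_1\to0,\\
\bigl(0\to A^{-1}\xrightarrow{(s_1,-s_0)}\cO_C^{\oplus2}\to A\to0
\bigr)^{\oplus(g-5)},\\
0\to W_3\to H^0(\cO_{\bP^2}(g-6))\otimes\cO_C\to B^{g-6}\to0 .
\end{gather*}
The first holds because each row of a $2\times3$ matrix is a relation
among its signed minors, and the third defines $W_3$. Call the three
kernels $W_1,W_2,W_3$. None has a non-zero global section; for $W_3$
this is because $\deg\Gamma>g-6$. So our quadrics are linearly
independent. Their number is
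\[
3+2(g-5)+\tbinom{g-4}{2}=\tbinom{g-2}{2}=\dim I_2 .
\]
They therefore form a basis of $I_2$, and the three lists filter $I_2$.
The map $I_2\otimes\cO_C\to N_C^\vee(2)$ respects the filtrations and
is onto on each graded piece. Hence $W$ inherits a filtration with
successive quotients $W_1,W_2,W_3$.

Every homomorphism $W_i\to\cO_C$ extends to the trivial bundle in the
$i$-th sequence. For $i=1,2$ this says that the $y_j$ span $H^0(B)$ and
that $s_0,s_1$ span $H^0(A)$. For $i=3$ it says that
\[
H^1(B^{6-g})\to H^0(\cO_{\bP^2}(g-6))^\vee\otimes H^1(\cO_C)
\]
is injective, which is Serre dual to \eqref{E:mult}. Given a
homomorphism $W\to\cO_C$, we can thus subtract linear forms on $I_2$ to
make it vanish on the first step of the filtration, then on the second,
and then on all of $W$.
\end{proof}

\section{Extensions of smooth $K3$ surfaces}\label{S:smooth}

We now solve the equations \eqref{E:int} on a smooth $K3$ surface
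$S\subset\bP^g$ with $g\ge11$ and $\Cliff(S)\ge3$.

\begin{parag}\label{p:section}
Choose coordinates so that $C=S\cap\{x_g=0\}$ is smooth. Since
$H^1(\cO_S(k))=0$ for all $k$, the ring $\bigoplus_kH^0(\cO_C(k))$ is
the quotient of $\bigoplus_kH^0(\cO_S(k))$ by the non-zero-divisor
$x_g$. So the minimal free resolution of the former is obtained from
that of the latter by setting $x_g=0$. By Theorem~\ref{T:voisin}(i),
$S$ has property $N_2$, and its matrices $f,r$ restrict to those of
$C$.

For $Y=C$ or $Y=S$, the presentation \eqref{E:pres} gives an exact
sequence of vector bundles
\begin{equation}\label{E:conormal}
\cO_Y(-1)^a\xrightarrow{\ r\ }\cO_Y^b\xrightarrow{\ df\ }
N_Y^\vee(2)\to0 .
\end{equation}
In particular $r$ has constant rank along $Y$. We call a row
$\theta=(\theta_1,\dots,\theta_a)$ of forms of equal degree
\emph{admissible} on $Y$ if $\theta(q)$ lies in the row space of $r(q)$
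for every point $q\ne0$ of the affine cone over $Y$.
\end{parag}

\begin{lemma}\label{L:adm}
On $Y=C$ and on $Y=S$:
\begin{compactenum}[\normalfont(i)]
\item every admissible row of linear forms equals $cr$ for some
$c\in\C^b$;
\item every admissible row of constants is zero.
\end{compactenum}
\end{lemma}

\begin{proof}
First let $Y=C$. An admissible row of linear forms is a map
$\cO_C(-1)^a\to\cO_C$ which vanishes on the kernel of $r$. It factors
through the image $W$ of $r$, so (i) follows from
Proposition~\ref{P:curve}. If $\theta$ is constant and admissible, (i)
gives $x_0\theta=cr$ and $x_1\theta=c'r$. Then $(x_1c-x_0c')r=0$. By
Lemma~\ref{L:inj} we get $c=c'=0$, so $\theta=0$.

Now let $Y=S$. Part (ii) follows by restriction to $C$. For (i), the
case of $C$ gives $\theta=cr+x_g\theta'$ with $\theta'$ constant. The
row $\theta'$ lies in the row space of $r$ at all points of
$S\setminus C$, hence at all points of $S$, because the rank of $r$ is
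constant. So $\theta'=0$ by (ii).
\end{proof}

\begin{prop}\label{P:integrable}
Every $h\in E_S$ is integrable.
\end{prop}

\begin{proof}
Let $F=f+zh+z^2c$ for some constant row $c$. We claim that if
\[
F\cdot(r+zu)=z^n\theta(x),
\]
then $\theta$ is admissible.

Fix a point $q\ne0$ of the cone over $S$. Number the $f_i$ so that
$df_1,\dots,df_{g-2}$ are a basis of the conormal space at $q$. By
\eqref{E:conormal}, a row $v\in\C^b$ with $v\,r(q)=0$ is a linear form
on that space, with value $v_i$ on $df_i$. So such a row is zero as
soon as its first $g-2$ entries are. The implicit function theorem
gives an arc $x(z)$, with $x(0)=q$, along which $F_1,\dots,F_{g-2}$
vanish. Write $F(x(z),z)=\sum_m v^{(m)}z^m$. The first $g-2$ entries of
each $v^{(m)}$ vanish, and
\[
\Bigl(\sum_m v^{(m)}z^m\Bigr)\bigl(r(q)+O(z)\bigr)
=z^n\theta(q)+O(z^{n+1}).
\]
By induction $v^{(m)}=0$ for $m<n$, and then $v^{(n)}r(q)=\theta(q)$.
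This proves the claim.

Take first $c=0$ in \eqref{E:product}. By the claim $hu$ is admissible,
so Lemma~\ref{L:adm}(i) provides a $c$ with $cr+hu=0$. Now take this
$c$ in \eqref{E:product}. By the claim $cu$ is admissible, so $cu=0$ by
Lemma~\ref{L:adm}(ii).
\end{proof}

\section{Extensions along a smoothing}\label{S:family}

It remains to let the equations vary with the surface.

\begin{parag}
We use the terminology of \cite[\S5]{DS}. Let $(\Delta,o)$ be a smooth
connected affine pointed curve. A \emph{smoothing} of a $K3$ surface
$S_0\subset\bP^g$ is a flat family $\cS\subset\bP^g\times\Delta$ of
$K3$ surfaces $S_t\subset\bP^g$, with fibre $S_0$ over $o$ and smooth
fibres elsewhere. A \emph{relative extension} of $\cS$ is a flat family
$\cX\subset\bP^{g+1}\times\Delta$ which meets a relative hyperplane
$\cH\cong\bP^g\times\Delta$ along $\cS$, and no fibre of which is a
cone over the corresponding $S_t$.
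\end{parag}

\begin{thm}[{\cite[Thm.~5.2]{DS}}]\label{T:main}
Let $V_0\subset\bP^{g+1}$ be an extension of a $K3$ surface
$S_0\subset\bP^g$ with at most canonical singularities, and let $\cS$
be a smoothing of $S_0$ over $(\Delta,o)$. Suppose that
\begin{compactenum}[\normalfont(a)]
\item $g\ge11$, and $\Cliff(S_t)\ge3$ for $t\ne o$;
\item $S_0$ satisfies $N_2$;
\item $\alpha(S_t)$ does not depend on $t\in\Delta$.
\end{compactenum}
Then $\cS$ has a relative extension $\cX\subset\bP^{g+1}\times\Delta$
whose fibre over $o$ is $V_0$.
\end{thm}

\begin{proof}
By (a), (b) and \ref{p:section}, all the $S_t$ have property $N_2$.
They have the same Hilbert function by \ref{p:conv}. By Grauert's
theorem the spaces $H^0(\cO_{S_t}(k))$ form vector bundles on $\Delta$,
and hence so do the graded pieces $I_{t,k}$ of the ideals of the $S_t$.
The same then holds for the spaces of linear syzygies
$Z_t=\ker(I_{t,2}\otimes R_1\twoheadrightarrow I_{t,3})$. In other
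words, locally on $\Delta$ we can take $f$ and $r$ regular in $t$.

By \eqref{E:ES}, $E_{S_t}$ is the kernel at $t$ of the bundle map
\[
\Hom(I_{t,2},R_1)\to\Hom\bigl(Z_t,H^0(\cO_{S_t}(2))\bigr),
\qquad h\mapsto hr .
\]
By (c) this map has constant rank. So the $E_{S_t}$ form a vector
bundle $\cE$, and the $E^0_{S_t}$ form a subbundle $\cE^0$. By
Proposition~\ref{P:dict}, $V_0=X_{h_0}$ for some
$h_0\in E_{S_0}\setminus E^0_{S_0}$. As $\Delta$ is affine, $\cE^0$ has
a complement in $\cE$ whose fibre at $o$ contains $h_0$, and $h_0$
extends to a section of this complement. Let $\Lambda\subset\cE$ be the
line subbundle containing that section. It meets $\cE^0$ only in the
zero section.

Let $U\subset\Delta$ be a non-empty open set on which $f$ and $r$ are
defined and $\Lambda$ has a generator $h$. If $o\in U$, scale $h$ so
that $h(o)=h_0$. The matrix $u$ defined by $hr+fu=0$ is regular on $U$.
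By Lemma~\ref{L:inj}, the bundle map $c\mapsto cr$ is injective on
every fibre, so it is an isomorphism onto a subbundle of
$R_1^a\otimes\cO_U$. By Proposition~\ref{P:integrable}, $-hu$ lies in
this subbundle over $U\setminus\{o\}$, hence over $U$. We obtain a row
$c$, regular on $U$, with $cr+hu=0$. The same proposition gives $cu=0$
on $U\setminus\{o\}$, hence on $U$. Therefore
\[
\cX_U=\{f+zh+z^2c=0\}\subset\bP^{g+1}\times U
\]
has fibre $X_{h(t)}$ over each $t\in U$, and it meets $\{z=0\}$ along
$\cS|_U$. By Proposition~\ref{P:dict}, no fibre is a cone, and all
fibres have the same Hilbert polynomial, so $\cX_U$ is flat over $U$.
If $o\in U$, the fibre over $o$ is $X_{h_0}=V_0$. This proves the
theorem over a neighbourhood of $o$.

To obtain it over all of $\Delta$, note that multiplying $h$ by a unit
$\lambda$ multiplies $c$ by $\lambda^2$. So the equations of $\cX_U$
depend only on $(x,zh)$, and the $\cX_U$ glue to a family $\cX$ in the
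bundle $\Pi$ of lines in $\cO_\Delta^{\oplus(g+1)}\oplus\Lambda$. Let
$\cH\subset\Pi$ be the hyperplane $z=0$. The group $\Pic(\Delta)$ is a
quotient of a Jacobian, hence divisible, so $\Lambda\cong M^{g+2}$ for
some line bundle $M$. Vector bundles on a smooth affine curve are
classified by rank and determinant. Hence
$\cO_\Delta^{\oplus(g+1)}\oplus\Lambda\cong M^{\oplus(g+2)}$ and
$\Pi\cong\bP^{g+1}\times\Delta$. After composing with a constant
projectivity, this isomorphism is given over $o$ by the coordinates
$(x:z)$ used above. Then $(\cX,\cH)$ is the required relative
extension.
\end{proof}

\begin{rem}
Near $o$, hypothesis (c) served only to extend $h_0$ to a row
$h(t)\in E_{S_t}$ regular in $t$. Whenever such a row exists, (a) and
(b) suffice to give the conclusion over a neighbourhood of $o$.
\end{rem}

\begin{rem}
In the applications of \cite{DS}, $V_0$ is an anticanonically embedded
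Gorenstein weighted projective $3$-space. Hypotheses (b) and (c) are
verified there for eight such spaces by a computer calculation
\cite[\S6]{DS}. That calculation plays no part in the proof of the
theorem, and we have not redone it.
\end{rem}

\end{document}
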